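\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\comp}{\mathcal{C}}
\newcommand{\eg}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\un}{\underline}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cq}{\hfill$\square$\medskip}
\newcommand{\dem}{\noindent{\bf Proof.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Scaling limits of bipartite planar maps\\
have no cut point and are therefore spheres}
\author{Claude}
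\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Le Gall and Paulin that every
scaling limit of uniform rooted $2k$-angulations is a.s.\ a topological
$2$-sphere. Two volume estimates rule out cut points, and a classical
theorem of Whyburn then applies, so that there is no need to determine
which points of the Brownian tree are glued in the limit.
\end{abstract}

\section{Introduction}

This paper is concerned with the topology of large random planar maps.
Le Gall and Paulin \cite{LGP} proved that the scaling limits of uniform
$2k$-angulations are spheres. Their starting point was the main theorem
of \cite{L}, which identifies these limits with an explicit quotient of
the Continuum Random Tree (CRT). Our goal is to prove sphericity
directly, without this identification.

We begin with the setting. Fix an integer $k\geq2$. A
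{\it $2k$-angulation} is a finite connected graph embedded in the sphere
$\sphere^2$ in such a way that all faces have degree $2k$, considered up
to orientation-preserving homeomorphisms. It is {\it rooted} when one
oriented edge is marked. Let $M_n$ be chosen uniformly among the rooted
$2k$-angulations with $n$ faces, and let $(\mm_n,d_n)$ be its vertex set
with the graph distance. This is a random element of the Polish space
$\KK$ of compact metric spaces up to isometry, with the Gromov-Hausdorff
distance (see \cite{BBI}).

\begin{theorem}[Le Gall and Paulin]
\label{main}
The laws of the spaces $(\mm_n,n^{-1/4}d_n)$ form a tight sequence of
probability measures on $\KK$. Every limit in distribution
$(\mm_\infty,d_\infty)$ of a subsequence is almost surely homeomorphic
to $\sphere^2$.
\end{theorem}

\noindent{\bf Remark.} The whole sequence is now known to converge
\cite{Luniq,Miuniq}. We make no use of this fact.

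\medskip
Here is the argument. By a theorem of Whyburn \cite{W35}, a nontrivial
scaling limit of $2k$-angulations, random or not, can fail to be a
sphere only by having a {\it cut point}, that is, a point whose
complement is disconnected. Our limit is a continuous image of the CRT,
and Brownian labels on this tree give the distances to a base point.
Suppose that $x$ is a cut point, with label $r$. A whole connected
component of the part of the tree with labels greater than $r$ then lies
behind $x$, as seen from the base point. The points of this component
with label at most $r+\eps$ are all within distance $\eps$ of $x$, and
their volume is much larger than $\eps^{7/2}$. On the other hand, the
base point is a typical point, and the ball of radius $\eps$ around it
has volume about $\eps^4$. A moment bound for this volume shows that no
point $x$ can have such heavy balls around it.

\medskip
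Let us compare this with earlier work. We know of two approaches to
Theorem \ref{main}. The original one \cite{LGP} combines the
identification theorem of \cite{L} with geodesic laminations, Moore's
theorem on quotients of the sphere, and two lemmas on local minima and
points of increase of the Brownian snake. The second one, due to
Miermont \cite{Mi} and written for quadrangulations (see also
\cite{LGM}), replaces Moore's theorem with Whyburn's theorem on
$1$-regular convergence. It avoids the two lemmas of \cite{LGP}, but it
still needs the lemma of \cite{L} on points of increase, and
\cite[Proposition 4.2]{L}, which says that no point of the tree is glued
to one of its ancestors. Both approaches thus rest on the hard part of
\cite{L}, namely its Sections 4 and 5.

The proof below uses none of these results on gluing, local minima or
points of increase. It involves no lamination, no conditioned snake, and
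no analysis of geodesics or cycles in the discrete maps. Whyburn's
theorem takes the place of Moore's. The other inputs are the coding of
maps by labeled trees \cite{BDG}, the invariance principle for these
trees \cite{MaMi}, and basic facts about the Brownian snake
\cite{Zu,LGW}, which are stated where we need them.

Several of our ideas come from the papers just mentioned. Playing a
lower bound on the volume near a level against an upper bound on the
volume of balls, by means of re-rooting, is an idea of Le Gall \cite{L}.
There it is carried out with estimates at the critical order $\eps^2$,
together with a combinatorial study of the way discrete geodesics cross
subtrees. What we add is the observation that at a cut point this
study is unnecessary, that cut points are all one has to exclude, and
that crude estimates with short proofs are enough. Our Lemma \ref{thin}
is a weak form of the moment bounds of \cite[Section 6]{Lgeo}, and we
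include a direct proof. From Miermont \cite{Mi} we take the idea of
filling in the faces in order to use Whyburn's theory, and the remark
that labels behind a bottleneck exceed the label of the bottleneck.

\medskip
Section 2 contains the deterministic part of the argument. In Section 3
we state the two volume estimates and deduce Theorem \ref{main}. The
estimates are proved in Section 4.

\section{Spheres and cut points}

Recall that in a compact length space any two points are joined by a
geodesic, and that these spaces form a closed subset of $\KK$
\cite{BBI}.

\begin{theorem}[Whyburn]
\label{whyburn}
Let $X$ be the limit in $\KK$ of a sequence of length spaces
homeomorphic to $\sphere^2$. If $X$ has more than one point and has no
cut point, then $X$ is homeomorphic to $\sphere^2$.
\end{theorem}

This is a special case of \cite[page 419]{W35}, whose hypothesis of
$0$-regular convergence is automatic for length spaces; see
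\cite[Section 2.1]{Dott} for the Gromov-Hausdorff formulation. The
general statement is that any such limit is a {\it cactoid}, meaning a
locally connected continuum whose maximal cyclic subsets are spheres. A
nontrivial locally connected continuum with no cut point is its own
maximal cyclic subset \cite[Chapter IV]{W42}.

\begin{proposition}
\label{fill}
Let $(V_n,\delta_n)$ be the vertex sets of a sequence of
$2k$-angulations, with their graph distances. Suppose that
$(V_n,a_n\delta_n)$ converges in $\KK$ to $X$, for some positive numbers
$a_n\to0$. Then $X$ is a length space. If $X$ has more than one point
and has no cut point, it is homeomorphic to $\sphere^2$.
\end{proposition}

\dem
Give length $1$ to each edge of the $n$-th map, and glue along the
boundary of each face a round hemisphere whose equator has length $2k$.
The distance in a hemisphere between two points of the equator is
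attained along the equator. Hence the gluing creates no shortcut between
points of the graph, and it produces a length space $S_n$, homeomorphic
to $\sphere^2$, which contains $(V_n,\delta_n)$ isometrically. Every
point of $S_n$ is within distance $k$ of $V_n$. Thus the spaces $S_n$
rescaled by $a_n$ also converge to $X$, and Theorem \ref{whyburn}
applies. \cq

The next observation is all we need to know about cut points.

\begin{proposition}
\label{behind}
Let $\pi$ be a continuous map from a topological space $\tree$ onto a
compact length space $(X,D)$. Let $\rho\in X$, and let $x\neq\rho$ be a
cut point of $X$. Then the set
$\{a\in\tree: D(\rho,\pi(a))>D(\rho,x)\}$ has a connected component
$\comp$ such that
$$
D(x,\pi(a))=D(\rho,\pi(a))-D(\rho,x)\qquad\hbox{for every }a\in\comp.
$$
\end{proposition}

\dem
Split $X\setminus\{x\}$ into two disjoint nonempty open sets $O$ and
$O'$, with $\rho\in O'$. A geodesic from $\rho$ to a point $y\in O$ must
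visit $x$, so that
$$
D(\rho,y)=D(\rho,x)+D(x,y)>D(\rho,x).
$$
Let $\comp$ be the component containing some point of $\pi^{-1}(O)$. The
set $\pi(\comp)$ is connected, avoids $x$ and meets $O$. It is therefore
contained in $O$. \cq

\section{Proof of the main result}

Let $\eg$ be a normalized Brownian excursion. For $0\leq s\leq t\leq1$,
set $d_\eg(s,t)=d_\eg(t,s)=\eg_s+\eg_t-2\min_{[s,t]}\eg$. The CRT is the
compact $\RR$-tree $\tree=[0,1]/\{d_\eg=0\}$, whose topology is the
quotient topology. We write $p_\eg:[0,1]\to\tree$ for the projection and
$\vol$ for the image of Lebesgue measure under $p_\eg$.

Given $\eg$, let $(Z_s)_{0\leq s\leq1}$ be the centered Gaussian process
with $Z_0=0$ and $E[(Z_s-Z_t)^2\mid\eg]=d_\eg(s,t)$. We take the version
that is H\"older continuous with every exponent less than $1/4$. It
induces a continuous function on $\tree$, also denoted by $Z$. Almost
surely, the minimum $\un Z$ of $Z$ is attained at a unique time
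$s_*\in\,]0,1[$ \cite[Proposition 2.5]{LGW}. Set
$$
V_\eps=\vol\{a\in\tree: Z_a\leq\un Z+\eps\}.
$$
The following two lemmas say that there is little volume near the
minimal level, and much more near any other level.

\begin{lemma}
\label{thin}
For every integer $q\geq1$ there is a finite constant $K_q$ such that
$E[V_\eps^q]\leq K_q\,\eps^{4q-2}$ for every $\eps>0$.
\end{lemma}

\begin{lemma}
\label{thick}
Almost surely, for every $r>\un Z$ and every connected component $\comp$
of $\{a\in\tree:Z_a>r\}$,
$$
\lim_{\eps\to0}\ \eps^{-7/2}\,\vol\{a\in\comp:Z_a\leq r+\eps\}=\infty.
$$
\end{lemma}

Both are proved in Section 4. We now recall how $(\eg,Z)$ arises from
maps; see \cite[Section 2]{Luniq} for an exposition with the same
conventions. Let $\partial$ be a uniformly chosen vertex of $M_n$. Since
the number of vertices is always $(k-1)n+2$, the pair $(M_n,\partial)$
is uniform among rooted and pointed $2k$-angulations with $n$ faces. The
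bijection of \cite{BDG} codes it by a plane tree, whose vertices are
white at even generations and black at odd generations. There are $n$
black vertices, each with $k-1$ children. The white vertices are the
elements of $\mm_n\setminus\{\partial\}$, and they carry integer labels.

Let $v_0,v_1,\ldots,v_{kn}=v_0$ be the successive white vertices met by
the contour of the tree. Let $H^n_i$ be half the generation of $v_i$,
and let $\Lambda^n_i$ be its label. Then, for $0\leq i\leq j\leq kn$,
\begin{align}
d_n(\partial,v_i)&=\Lambda^n_i-\min\Lambda^n+1,\label{base}\\
d_n(v_i,v_j)&\leq\Lambda^n_i+\Lambda^n_j
-2\min_{i\leq l\leq j}\Lambda^n_l+2.\label{upper}
\end{align}
Interpolate $H^n$ and $\Lambda^n$ linearly. The invariance principle of
\cite{MaMi} gives constants $\gamma,\kappa>0$, depending only on $k$,
such that
\begin{equation}
\label{invariance}
\big(\gamma n^{-1/2}H^n_{kns},\,
\kappa n^{-1/4}\Lambda^n_{kns}\big)_{0\leq s\leq1}
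\longrightarrow(\eg,Z)
\end{equation}
in distribution, for the uniform topology.

The next proposition collects the soft consequences of these facts. The
arguments are standard (compare \cite[Section 3]{L}), and we give them
to make clear that nothing deeper is involved. We write $B(x,\eps)$ for
closed balls.

\begin{proposition}
\label{soft}
Every sequence of integers tending to infinity has a subsequence along
which $(\mm_n,\kappa n^{-1/4}d_n)$ converges in distribution. The limit
$(X,D)$ can be constructed together with $(\eg,Z)$ and with a continuous
map $\pi$ from $\tree$ onto $X$, in such a way that the point
$\rho=\pi(p_\eg(s_*))$ and the measure $\mu=\pi_*\vol$ satisfy:
\begin{description}
\item{\rm(i)} a.s., $D(\rho,\pi(a))=Z_a-\un Z$ for every $a\in\tree$;
\item{\rm(ii)} $E\big[\int\mu(dy)\,\mu(B(y,\eps))^q\big]=E[V_\eps^q]$
for every $\eps>0$ and every integer $q\geq1$.
\end{description}
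\end{proposition}

\dem
Set $D_n(\frac{i}{kn},\frac{j}{kn})=\kappa n^{-1/4}d_n(v_i,v_j)$, and
extend $D_n$ to $[0,1]^2$ by bilinear interpolation. At grid points we
have $|D_n(s,t)-D_n(s',t')|\leq D_n(s,s')+D_n(t,t')$. By (\ref{upper})
and (\ref{invariance}), the functions $D_n$ are therefore tight for the
uniform topology. Along a subsequence, they converge jointly with
(\ref{invariance}) to a continuous pseudo-metric $D$, and by Skorokhod's
theorem we may assume that the convergence is almost sure. Let
$X=[0,1]/\{D=0\}$, with projection $p$. Pairing $v_{\lfloor kns\rfloor}$
with $p(s)$, and noting that $\partial$ is adjacent to some $v_i$, we
see that $(\mm_n,\kappa n^{-1/4}d_n)$ converges to $(X,D)$.

To obtain $\pi$ such that $p=\pi\circ p_\eg$, we check that
$d_\eg(s,t)=0$ implies $D(s,t)=0$. Since the local minima of a Brownian
excursion are distinct, the triangle inequality reduces this to the case
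where $s<t$ and $\eg>\eg_s=\eg_t$ on $]s,t[$. Fix a small $\eta>0$ and a
level $h$ with $\eg_s<h<\min_{[s+\eta,t-\eta]}\eg$. For large $n$, the
function $H^n$, whose steps lie in $\{-1,0,1\}$, has an excursion
strictly above $\lfloor h n^{1/2}/\gamma\rfloor$ whose endpoints $i,j$
satisfy $(\frac{i}{kn},\frac{j}{kn})\in[s,s+\eta]\times[t-\eta,t]$. The
endpoints of such an excursion code the same vertex. Hence $D$ vanishes
somewhere in this square, and we let $\eta\to0$.

If $i_n$ minimizes $\Lambda^n$, then $i_n/kn\to s_*$ and
$d_n(\partial,v_{i_n})=1$. Thus
$\kappa n^{-1/4}d_n(\partial,v_{\lfloor kns\rfloor})\to D(s_*,s)$
uniformly in $s$, and (i) follows from (\ref{base}).

We turn to (ii). Each black vertex accounts for $k$ of the steps
$v_l\to v_{l+1}$, of which the first $k-1$ discover a new white vertex
and the last one does not. After $i$ steps, the black vertices that have
been started but not finished are the $H^n_i$ black ancestors of $v_i$.
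Consequently
$$
0\leq\#\{v_0,\ldots,v_i\}-1-\frac{k-1}{k}\,i\leq H^n_i .
$$
As $\max H^n=o(n)$, the first visit time of a uniform white vertex,
divided by $kn$, is asymptotically uniform on $[0,1]$, conditionally on
the maps. Now let $y_0,\ldots,y_q$ be independent uniform vertices of
$M_n$, chosen independently of $\partial$. The vectors
$(d_n(y_0,y_j))_{1\leq j\leq q}$ and
$(d_n(\partial,y_j))_{1\leq j\leq q}$ have the same law. In the limit,
so do $(D(U_0,U_j))_{1\leq j\leq q}$ and $(D(s_*,U_j))_{1\leq j\leq q}$,
where the $U_j$ are uniform on $[0,1]$ and independent of each other and
of $(\eg,Z,D)$. The two sides of (ii) are the respective probabilities
that all coordinates of these vectors are at most $\eps$. \cq

\noindent{\bf Proof of Theorem \ref{main}.}
Proposition \ref{soft} gives relative compactness, hence tightness, and
shows that any subsequential limit is distributed as one of the spaces
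$(X,D/\kappa)$. By (i), the set $X\setminus\{\rho\}$ is the image of
$[0,s_*[\,\cup\,]s_*,1]$ under $\pi\circ p_\eg$. It is nonempty, and it
is connected because $p_\eg(0)=p_\eg(1)$. By Proposition \ref{fill}, $X$
is a length space, and it only remains to show that a.s.\ no point
$x\neq\rho$ is a cut point.

Set $I_\eps=\int\mu(dy)\,\mu(B(y,2\eps))^{11}$. By (ii) and Lemma
\ref{thin}, the expectation of $\eps^{-42}I_\eps$ is bounded. Fatou's
lemma gives $\liminf_{\eps\to0}\eps^{-42}I_\eps<\infty$ a.s. Since
$B(x,\eps)\subset B(y,2\eps)$ whenever $y\in B(x,\eps)$, we have
$\mu(B(x,\eps))^{12}\leq I_\eps$ for every $x$. Hence, almost surely,
\begin{equation}
\label{light}
\liminf_{\eps\to0}\ \eps^{-7/2}\mu(B(x,\eps))<\infty
\qquad\hbox{for every }x\in X.
\end{equation}

Suppose that $x\neq\rho$ is a cut point, and let
$r=\un Z+D(\rho,x)>\un Z$. By (i) and Proposition \ref{behind}, there is
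a component $\comp$ of $\{Z>r\}$ on which $D(x,\pi(a))=Z_a-r$. It
follows that
$$
\mu(B(x,\eps))\geq\vol\{a\in\comp:Z_a\leq r+\eps\}
$$
for every $\eps>0$. In view of Lemma \ref{thick}, this contradicts
(\ref{light}). \cq

\section{Proof of the volume estimates}

We use the one-dimensional Brownian snake $(W_s)_{s\geq0}$. This is a
Markov process whose value $W_s$ is a real path with lifetime $\zeta_s$
and tip $\wh W_s=W_s(\zeta_s)$. We stop it at
$\sigma=\inf\{s>0:\zeta_s=0\}$ and set $\un W=\min_{[0,\sigma]}\wh W$.
Let $\PP_\w$ be its law when it starts from a path $\w$ with lifetime
$\zeta$, and let $\NN_x$ be its excursion measure away from the trivial
path at $x$. The Markov property also holds under $\NN_x$, which is the
translate of $\NN_0$ by $x$. We need the following standard facts, for
which we refer to \cite[Chapters IV and V]{Zu} and
\cite[Section 2]{LGW}.

\begin{description}
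\item{(a)} {\it Scaling and re-rooting.} We have
$\NN_0(\sigma>h)=(2\pi h)^{-1/2}$. Under $\NN_0(\cdot\mid\sigma=h)$, the
pair $(h^{-1/2}\zeta_{hs},h^{-1/4}\wh W_{hs})_{0\leq s\leq1}$ is
distributed as $(\eg,Z)$. When $h=1$, the path $W_s$ lists the labels
along the segment of $\tree$ from $p_\eg(0)$ to $p_\eg(s)$. For fixed
$t\in[0,1[$, the law of the labeled measured tree is unchanged if we
move the root to $p_\eg(t)$ and subtract $Z_t$ from all labels.

\item{(b)} {\it Snake property.} For any times $s,s'$, every value of
the path $W_s$ is either a value of the path $W_{s'}$ or a value of
$\wh W$ between times $s$ and $s'$.

\item{(c)} {\it First moments.} The measure $\NN_x$ is invariant under
the time reversal $s\mapsto\sigma-s$. If $\xi$ is a linear Brownian
motion started from $x$ under $P_x$, then for measurable $F\geq0$,
$$
\NN_x\Big(\int_0^\sigma ds\,F(W_s)\Big)
=\int_0^\infty dt\,E_x\big[F(\xi_{|[0,t]})\big].
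$$

\item{(d)} {\it Hitting a level.} For $x>0$, we have
$u(x):=\NN_x(\un W\leq0)=\frac32x^{-2}$.

\item{(e)} {\it Subtrees along a path.} Under $\PP_\w$, the excursion
intervals of the lifetime above its past minimum cover $[0,\sigma]$ up
to a set of measure zero. They correspond to snake excursions
$\omega_i$, grafted on $\w$ at heights $t_i$ and visited in decreasing
order of $t_i$. The point measure $\sum\delta_{(t_i,\omega_i)}$ is
Poisson with intensity
$2\,\ind_{[0,\zeta]}(t)\,dt\,\NN_{\w(t)}(d\omega)$.

\item{(f)} {\it Special Markov property.} Let $y<0$. Under $\NN_0$, the
times $s$ such that $W_s$ hits $y$ strictly before $\zeta_s$ form an
open set, with components $]\alpha_i,\beta_i[$. The path $W_{\alpha_i}$
ends at its first visit to $y$. The paths $W_s$,
$s\in[\alpha_i,\beta_i]$, extend it, and the added pieces form a snake
excursion $W^i$ started from $y$. There is a finite random variable
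$L^y$ such that, under $\NN_0(\cdot\mid\un W\leq y)$ and given $L^y$,
the point measure $\sum\delta_{W^i}$ is Poisson with intensity
$L^y\,\NN_y$.
\end{description}

\noindent{\bf Proof of Lemma \ref{thin}.}
Consider the time spent by the tip in $]0,1]$ before it hits $0$:
$$
A=\int_0^\sigma ds\,\ind\{\wh W_s\leq1,\ \wh W>0\hbox{ on }[0,s]\}.
$$
We first show that
\begin{equation}
\label{first}
\NN_x(A)\leq2u(x)\qquad\hbox{for every }x>0.
\end{equation}
By (b), (d) and (e), the probability $\PP_\w(\un W>0)$ vanishes unless
$\w$ is positive, and is then at most $\exp(-3\int_0^\zeta\w(t)^{-2}dt)$.
Reversing time, and then using the Markov property and (c), we get
$$
\NN_x(A)=\NN_x\Big(\int_0^\sigma ds\,\ind_{\{\wh W_s\leq1\}}\,
\PP_{W_s}(\un W>0)\Big)
\leq E_x\Big[\int_0^{T}dt\,\ind_{\{\xi_t\leq1\}}\,R_t\Big],
$$
where $T$ is the hitting time of $0$ by $\xi$ and
$R_t=\exp(-3\int_0^t\xi_r^{-2}dr)$. For $y>0$, let $f(y)=(1+y)^{-2}$ and
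$$
g(y)=\frac{3f(y)}{y^2}-\frac{f''(y)}2
=\frac3{(1+y)^2}\Big(\frac1{y^2}-\frac1{(1+y)^2}\Big)
\geq\frac12\,\ind_{\{y\leq1\}}.
$$
By It\^o's formula, $f(\xi_t)R_t+\int_0^tg(\xi_r)R_r\,dr$ is a
nonnegative local martingale on $[0,T[$. Hence
$E_x[\int_0^Tg(\xi_t)R_t\,dt]\leq f(x)\leq u(x)$, which proves
(\ref{first}).

Next let $\w$ be a positive path. Under $\PP_\w$, the excursion
$\omega_i$ in (e) contributes at most $A(\omega_i)$ to $A$, and it
contributes nothing if an earlier excursion has hit $0$. The Palm
formula for Poisson measures and (\ref{first}) give
\begin{align*}
\EE_\w[A]&\leq\int_0^\zeta 2\,dt\;\NN_{\w(t)}(A)\,
\exp\Big(-2\int_t^\zeta u(\w(r))\,dr\Big)\\
&\leq2\int_0^\zeta dt\;2u(\w(t))\,
\exp\Big(-2\int_t^\zeta u(\w(r))\,dr\Big)\ \leq\ 2.
\end{align*}
Since this bound is uniform in $\w$, it can be iterated as in
Khas'minskii's lemma. Writing $\theta_s$ for the time shift, we have
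$$
A^q=q\int_0^\sigma ds\,
\ind\{\wh W_s\leq1,\ \wh W>0\hbox{ on }[0,s]\}\,(A\circ\theta_s)^{q-1}.
$$
If $W_0$ is positive, then by (b) so is $W_s$ at every time contributing
to the integral. The Markov property and induction yield
$\EE_\w[A^q]\leq2^qq!$ for all positive $\w$. The same identity under
$\NN_x$, together with (\ref{first}), then gives
\begin{equation}
\label{moments}
\NN_x(A^q)\leq2^q\,q!\,u(x)\qquad\hbox{for every }x>0.
\end{equation}

Finally, under $\NN_0$, let
$V=\Leb\{s\leq\sigma:\wh W_s\leq\un W+\frac12\}$. There is an integer
$j\geq1$ such that $0<\un W+\frac j2\leq\frac12$, and $V$ is at most the
value of $A$ for the snake translated by $j/2$. By (\ref{moments}) and
(d),
$$
\NN_0(V^q)\leq\sum_{j\geq1}\NN_{j/2}(A^q)<\infty.
$$
Take $h=(2\eps)^{-4}$. By (a), given $\sigma=s$ the variable $V$ is
distributed as $sV_{s^{-1/4}/2}$, which is at least $\frac h2V_\eps$
when $\frac h2<s\leq h$. Therefore
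$$
\NN_0(V^q)\geq\frac{\sqrt2-1}{\sqrt{2\pi h}}\,
\Big(\frac h2\Big)^qE[V_\eps^q],
$$
and $E[V_\eps^q]$ is at most a constant times
$h^{1/2-q}=(2\eps)^{4q-2}$. \cq

\noindent{\bf Proof of Lemma \ref{thick}.}
The tree $\tree$ is locally connected, so every component of $\{Z>r\}$
is open and contains $p_\eg(t)$ for some rational $t\in[0,1[$. By the
re-rooting property in (a), it is enough to treat the component of the
root, simultaneously for all $r\in\,]\un Z,0[$. This component contains
$p_\eg(s)$ as soon as the path $W_s$ stays above $r$. By scaling, it
thus suffices to prove that, $\NN_0$ a.e., for every
$r\in\,]\un W,0[$,
\begin{equation}
\label{goal}
\lim_{\eps\to0}\ \eps^{-7/2}\,
\Leb\Big\{s\leq\sigma:\ \min_{t\leq\zeta_s}W_s(t)>r,\
\wh W_s\leq r+\eps\Big\}=\infty.
\end{equation}

For $y<0$ and $\delta>0$, let $N(y,\delta)$ be the number of excursions
$W^i$ in (f) that reach $y-\delta$ (similar crossing numbers are studied
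in \cite{Lcactus}). Let $0<\delta<\eta<1$ and $y\leq-\eta$. By (f),
given their number, these excursions are independent with law
$\NN_y(\cdot\mid\un W\leq y-\delta)$. By (d), each of them reaches
$y-\eta$ with probability $(\delta/\eta)^2$. If $\un W\leq y-\eta$, one
of them must do so. Hence
$$
\NN_0\big(N(y,\delta)\leq\delta^{-3/4},\ \un W\leq y-\eta\big)
\leq\NN_0(\un W\leq y)\,\delta^{-3/4}\,\frac{\delta^2}{\eta^2}
\leq\frac{3\,\delta^{5/4}}{2\,\eta^4}.
$$
The sum of these bounds over $y\in\delta\ZZ\cap[-1/\eta,-\eta]$ is at
most $\frac32\eta^{-5}\delta^{1/4}$, which is summable over the values
$\delta=2^{-m}$. We apply the Borel-Cantelli lemma for each rational
$\eta$. It follows that, $\NN_0$ a.e., for every compact interval
$J\subset\,]\un W,0[$ and every sufficiently small $\delta=2^{-m}$,
\begin{equation}
\label{many}
N(y,\delta)>\delta^{-3/4}\qquad\hbox{for every }y\in\delta\ZZ\cap J.
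\end{equation}

Now let $r\in\,]\un W,0[$ and let $\eps>0$ be small. Choose
$\delta=2^{-m}$ in $]\eps/4,\eps/2]$, and $y\in\delta\ZZ$ with
$r+\delta<y\leq r+2\delta$. Then $N(y,\delta)>\delta^{-3/4}$ by
(\ref{many}). For each excursion $W^i$ counted by $N(y,\delta)$, let
$b_i$ be the first time after $\alpha_i$ at which $\wh W=y-\delta$, and
let $a_i\geq\alpha_i$ be the last time before $b_i$ at which $\wh W=y$.
For $s\in[a_i,b_i]$ we have $\wh W_s\leq y\leq r+\eps$. Moreover, (b)
with $s'=\alpha_i$ shows that the path $W_s$ does not go below
$y-\delta>r$. The disjoint intervals $[a_i,b_i]$ are thus contained in
the set that appears in (\ref{goal}).

Since $\wh W$ is H\"older continuous with exponent $6/25<1/4$, each of
these intervals has length at least $c\,\delta^{25/6}$, where $c>0$ is
random but does not depend on $\delta$. Their total length is at least
$$
c\,\delta^{25/6-3/4}=c\,\delta^{41/12}\geq c\,(\eps/4)^{41/12}.
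$$
As $41/12<7/2$, this proves (\ref{goal}) and the lemma. \cq

\end{document}
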